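\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\statement}[2]{\par\medskip\textbf{#1.} \textit{#2}\par\medskip}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf\Large General solution in quadratures of}
\centerline{\bf\Large nonlinear Schr\"odinger equations with delay}
\vspace{5ex}

The one-dimensional Schr\"odinger equation whose potential is an arbitrary function of the current and delayed amplitudes is considered. The closed-form solutions known for a general potential contain at most five arbitrary constants. It is shown that, wherever the potential is smooth and has a nonzero derivative with respect to the delayed amplitude, the equation has a general solution in quadratures. On any finite number of delay steps, all piecewise smooth solutions without zeros are expressed through one arbitrary function of two variables and two arbitrary functions of time. The conditions that join successive steps are solved explicitly. Solutions defined for all times and containing two arbitrary functions are also obtained. The general spatially periodic solution is found, and periodic solutions are constructed that pass through prescribed profiles at successive multiples of the delay. For logarithmic potentials, localized pulses depending on an arbitrary function of two variables are described. For the delayed Kerr nonlinearity of either sign, an intensity pattern of any prescribed shape is shown to grow from a small ripple on a plane wave of large amplitude.
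\medskip

\textsl{Keywords\/}: nonlinear Schr\"odinger equations, PDEs with delay, exact solutions, general solution, solutions in quadratures, method of steps

\section{Introduction}

\subsection{Schr\"odinger equations with delay and their known solutions}

Polyanin and Kudryashov \cite{PK} introduced the equation
\begin{equation}
iu_t+ku_{xx}+F(|u|,|\bar u|)u=0,\qquad \bar u=u(x,t-\tau),
\label{nls}
\end{equation}
as a model of waves in a medium that responds with a lag. Here $k>0$, $\tau>0$, and $F$ is a real function. Throughout, a bar denotes delay, not complex conjugation.

For a general potential $F$, three families of closed-form solutions were found in \cite{PK}. They are plane waves, solutions whose amplitude depends only on $x$, and the solutions
\begin{equation}
|u|^2=\frac{C_3^2}{t+C_1},\qquad
\arg u=\frac{(x+C_2)^2}{4k(t+C_1)}+\int F(|u|,|\bar u|)\,dt+C_4.
\label{old}
\end{equation}
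These families contain three, five, and four arbitrary constants, and in none of them does the amplitude depend on $\tau$. The same paper (see also \cite{PK2}) gives reductions to delay ODEs and further finite-parameter solutions for special potentials. Equations with nonlinear dispersion and no delay are treated in \cite{PK3}.

The methods used there, generalized separation of variables and functional constraints \cite{PSZ,PZ}, fix the form of $|u|$ in advance. A solution of \eqref{nls}, however, depends on its history, which is a function of two variables. We know of no earlier closed-form solutions of \eqref{nls} with this degree of generality.

\subsection{Backward continuation and recovery of a potential}

Our construction uses two known ideas. First, a delay equation that can be solved for its delayed term can be continued backward in time \cite{HL}. In control theory, related formulas express all trajectories of a so-called flat system through an arbitrary function, and given states are joined by interpolating that function \cite{FLMR,MR}.

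Equation \eqref{nls} cannot be solved for $\bar u$, since it does not contain the delayed phase. The second idea removes this obstacle. In one dimension, the Madelung equations \cite{Mad} allow the phase and an external potential to be recovered from a given density. This is used in density functional theory \cite{RPL,FT} and in the design of potentials for the Gross--Pitaevskii equation \cite{TMRM}.

In those applications the potential is free, and the recovery is performed once. In \eqref{nls} the potential is produced by the earlier part of the same solution. The recovery must therefore be repeated, and the resulting pieces must join into one solution. We show that all the joining conditions reduce to a single one, which can be solved explicitly.

\subsection{Terminology: what is meant by a general solution}

As in \cite{PK,PSZ}, a solution \textit{in quadratures} is given, explicitly or implicitly, by finitely many integrations of elementary functions and functions entering the equation. Here the formulas also contain arbitrary functions and their derivatives. We call such formulas a \textit{general solution} in a given class if they produce exactly the solutions of that class.

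The arbitrary functions may be restricted by strict inequalities, which ensure that the formulas are defined. A general solution is not a formula for the initial value problem: we do not claim that the arbitrary functions corresponding to a given history can be found by quadratures.

\section{Nonlinear Schr\"odinger equation with delay. Special cases and transformations}

\subsection{Potentials under consideration}

Put $\rho=|u|^2$ and $\Phi(\rho,\bar\rho)=F(\sqrt\rho,\sqrt{\bar\rho})$. We fix an open subset $\Omega$ of the quadrant $\rho>0$, $\bar\rho>0$ whose nonempty sections $\rho=\text{const}$ are intervals. We assume that $\Phi$ is smooth ($C^\infty$) in $\Omega$ and that $\partial\Phi/\partial\bar\rho$ is nonzero and of one sign there. Then the relation $\Phi(\rho,\bar\rho)=V$ has a unique smooth inverse
\[
\bar\rho=G(\rho,V),
\]
defined on an open set $\cO$ whose sections $\rho=\text{const}$ are again intervals.

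For the three cubic nonlinearities singled out in \cite{PK}, with $b,b_2\ne0$, the set $\Omega$ is the whole quadrant. The inverses and their domains are
\begin{equation}
\begin{aligned}
\Phi&=b\bar\rho, & G&=V/b, & &bV>0;\\
\Phi&=b\sqrt{\rho\bar\rho}, & G&=V^2/(b^2\rho), & &bV>0;\\
\Phi&=b_1\rho+b_2\bar\rho,\quad & G&=(V-b_1\rho)/b_2,\quad & &b_2(V-b_1\rho)>0.
\end{aligned}
\label{cubic}
\end{equation}
We say that the potential has \textit{full range} if $\Omega$ is the whole quadrant and $G(\rho,V)$ is defined for all $\rho>0$ and all real $V$. Examples are $\Phi=f(\rho)+b\ln\bar\rho$ with any smooth $f$, and $F=b(|\bar u|/|u|-|u|/|\bar u|)$.

\subsection{Regular solutions and their smoothness}

Let $x$ range over an interval $I\ni0$, possibly the whole line. Fix $N\ge1$ and put
\[
t_j=j\tau,\qquad \Delta_j=[t_{j-1},t_j],\qquad T=t_N .
\]
A function is \textit{piecewise smooth} if it is smooth on each closed strip $I\times\Delta_j$. It is \textit{of class $C^l$ at $t_j$} if its left and right $t$-derivatives of orders $0,\dots,l$ agree on the line $t=t_j$. This property is preserved by differentiation and integration in $x$ and by smooth compositions.

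A \textit{regular solution} is a continuous, piecewise smooth function $u$ without zeros on $I\times[-\tau,T]$ that satisfies \eqref{nls} on $\Delta_1,\dots,\Delta_N$, with $(\rho,\bar\rho)\in\Omega$. The step $\Delta_0$ carries the history. The phase of the history does not enter the equation, and we disregard it.

Substituting $u=\sqrt\rho\,e^{i\varphi}$ turns \eqref{nls} into the system
\begin{align}
&\rho_t+2k(\rho\varphi_x)_x=0,\label{cont}\\
&\Phi(\rho,\bar\rho)=V,\qquad V:=\varphi_t+k\varphi_x^2-k\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}.\label{hj}
\end{align}

\statement{Lemma 1}{For a regular solution, $\rho$ is of class $C^{2j}$ at $t_j$ for $0\le j\le N-1$, and $\varphi$ is of class $C^{2j-1}$ at $t_j$ for $1\le j\le N-1$.}

\textit{Proof.} For $j=0$ this is continuity. Suppose that $\rho$ is of class $C^{2j-2}$ at $t_{j-1}$, so that $\bar\rho$ is of that class at $t_j$. The system expresses $\rho_t$ and $\varphi_t$ through $\bar\rho$ and through $\rho$, $\varphi$ and their $x$-derivatives. Hence, if $\rho$ and $\varphi$ are of class $C^l$ at $t_j$ with $l\le2j-2$, they are of class $C^{l+1}$. Starting from $l=0$, we reach $C^{2j-1}$. Equation \eqref{cont} does not contain $\bar\rho$, so it gives one more derivative of $\rho$. \qed

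\subsection{Transformation to the preceding step}

Denote the phase and the flux at the origin by $\gamma(t)=\varphi(0,t)$ and $q(t)=(\rho\varphi_x)(0,t)$. Integrating \eqref{cont} twice and inverting \eqref{hj}, we see that the system is equivalent to
\begin{equation}
\begin{aligned}
\varphi(x,t)&=\gamma(t)+\int_0^x\frac1{\rho(y,t)}\Bigl[q(t)-\frac1{2k}\int_0^y\rho_t(z,t)\,dz\Bigr]dy,\\
\rho(x,t-\tau)&=G\bigl(\rho(x,t),V(x,t)\bigr),
\end{aligned}
\label{step}
\end{equation}
with $V$ defined in \eqref{hj}. Given $\rho$, $\gamma$, and $q$ on one step, formulas \eqref{step} yield $\varphi$ on that step and $\rho$ on the preceding one. We call the step \textit{admissible} if $(\rho,V)\in\cO$ on it.

No integration in time occurs in \eqref{step}. This gives the following locality property.

\smallskip
(L) \textit{At a given instant, the $t$-derivatives of $\bar\rho$ up to order $l$ and of $\varphi$ up to order $l+1$ are determined by those of $\rho$ up to order $l+2$ and of $\gamma$, $q$ up to order $l+1$ at the same instant.}

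\section{General solution of the nonlinear Schr\"odinger equation with delay}

\subsection{Structure of the general solution}

Take a smooth positive function $P$ on $I\times\Delta_N$. Take also piecewise smooth functions $\gamma$ and $q$ on $[0,T]$ that are of class $C^{2j-1}$ at $t_j$ for $1\le j\le N-1$; for example, any smooth functions will do. Put $\rho=P$ on $\Delta_N$ and apply \eqref{step} on $\Delta_N,\Delta_{N-1},\dots,\Delta_1$ in turn.

\statement{Theorem 1}{Suppose that all the steps are admissible and that
\begin{equation}
\rho\ \text{ is of class }C^{2N-2}\text{ at }t_{N-1}.
\label{match}
\end{equation}
Then $u=\sqrt\rho\,e^{i\varphi}$ is a regular solution of \eqref{nls}. Conversely, every regular solution is obtained in this way from exactly one triple $(P,\gamma,q)$, with $\gamma$ taken modulo $2\pi$.}

\textit{Proof.} By construction, the system \eqref{cont}--\eqref{hj} holds on each strip, so only continuity has to be checked. Suppose that $\rho$ is of class $C^{2j}$ at $t_j$, where $1\le j\le N-1$. By (L), $\varphi$ is of class $C^{2j-1}$ and $\bar\rho$ is of class $C^{2j-2}$ at $t_j$. The latter means that $\rho$ is of class $C^{2j-2}$ at $t_{j-1}$. Starting from \eqref{match} and descending in $j$, we find that $\rho$ is continuous on $[-\tau,T]$ and $\varphi$ is continuous on $[0,T]$.

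Conversely, given a regular solution, we must take $P=\rho|_{\Delta_N}$, $\gamma=\varphi|_{x=0}$, and $q=\rho\varphi_x|_{x=0}$. Lemma~1 gives \eqref{match} and the required smoothness of $\gamma$ and $q$. The solution satisfies \eqref{step}, so the construction reproduces it. \qed

\subsection{Explicit solution of the matching condition}\label{ss:match}

Let $h$ be an arbitrary smooth real function on $I\times\Delta_N$. Apply \eqref{step} to $\rho=e^h$ near $t=T$, assuming admissibility at $t=T$. Denote by $Q$ the resulting intensity to the left of $t_{N-1}$. Let $R(x,t)$ be the Taylor polynomial in $t$, of degree $2N-2$ at $t_{N-1}$, of the expression
\[
(T-t)^{-2N-1}(\ln Q-h),
\]
where left derivatives of $Q$ and right derivatives of $h$ are used.

\statement{Lemma 2}{The function
\begin{equation}
P=e^H,\qquad H=h+(T-t)^{2N+1}R,
\label{P}
\end{equation}
satisfies \eqref{match}. Every $P$ that satisfies \eqref{match} has this form.}

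\textit{Proof.} At $t=T$ the functions $P$ and $e^h$ have the same derivatives up to order $2N$. By (L), the intensity produced from $P$ has the same derivatives as $Q$ up to order $2N-2$ at $t_{N-1}$. By the choice of $R$, so does $P$ itself. This is \eqref{match}. If $P$ already satisfies \eqref{match}, then $h=\ln P$ gives $R=0$. \qed

Thus \textit{formulas \eqref{step} and \eqref{P} give the general regular solution of \eqref{nls} in quadratures, in terms of the arbitrary functions $h(x,t)$, $\gamma(t)$, and $q(t)$.} The only restriction is the open condition $(\rho,V)\in\cO$. For potentials of full range there is no restriction at all.

\subsection{Families containing an arbitrary function of two variables}\label{ss:fam}

$1^\circ$. Let $I$ be compact, and let $(\rho_*,\varphi_*)$ be any regular solution. Keep its $\gamma$ and $q$, and put
\begin{equation}
P=\rho_*\exp\bigl[\varepsilon(t-t_{N-1})^{2N-1}(T-t)^{2N+1}w(x,t)\bigr],
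\label{fam}
\end{equation}
where $w$ is an arbitrary smooth function. Condition \eqref{match} holds by (L), because the derivatives that enter it are unchanged. Each step depends smoothly on $\varepsilon$, and $\cO$ is open. Hence all the steps are admissible for small $|\varepsilon|$.

Different functions $\varepsilon w$ give different solutions. In particular, each solution of \cite{PK} is contained in such a family on any rectangle where it is regular.

$2^\circ$. The assumption on $\Phi$ excludes very few potentials.

\statement{Corollary}{Let $F(r,s)$ be smooth with $F_s(r_0,r_0)\ne0$ for some $r_0>0$, or let $F$ be real analytic for $r,s>0$ and not independent of $s$. Then, for every $N$ and every compact $I$, equation \eqref{nls} has a family of solutions in quadratures that contains an arbitrary function of two variables.}

\textit{Proof.} In the first case, take for $\Omega$ a small square centered at $(r_0^2,r_0^2)$ and apply \eqref{fam} to a plane wave of amplitude $r_0$.

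In the second case, let $m\ge0$ be the least integer for which $\partial_s^{m+1}F$ does not vanish identically on the diagonal. Near a suitable point $(r_0,r_0)$ we have $F_s=(s-r)^mg(r,s)$ with $g\ne0$. Take for $\Omega$ the part $\bar\rho>\rho$ of a small square centered at $(r_0^2,r_0^2)$. Solution \eqref{old} with $C_3^2=r_0^2C_1$ and large $C_1$ is then regular, and \eqref{fam} applies to it. \qed

\subsection{Solutions defined for all times}

Let $(M,M)\in\Omega$ and $\omega=\Phi(M,M)$. Take smooth functions $\gamma$ and $q$ on $\R$ with $\gamma=\omega t$ and $q=0$ for $t\ge0$. Put $\rho=M$ for $t\ge-\tau$ and apply \eqref{step} on $\Delta_0,\Delta_{-1},\dots$

\statement{Theorem 2}{If all the steps are admissible, the result is a smooth solution on $I\times\R$ that equals $\sqrt Me^{i\omega t}$ for $t\ge0$. For potentials of full range this holds with $I=\R$ and arbitrary $\gamma$, $q$ for $t<0$. For the cubic potentials \eqref{cubic} and compact $I$, the function $q$ is arbitrary, and $\gamma'$ is subject only to a one-sided inequality, which can always be satisfied.}

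\textit{Proof.} Suppose that $\rho$ is smooth for $t\ge-n\tau$ and that \eqref{step} holds for $t\ge-(n-1)\tau$. This is true for $n=1$. Apply \eqref{step} on the whole half-line $t\ge-n\tau$. We obtain a smooth intensity for $t\ge-(n+1)\tau$ that agrees with $\rho$ for $t\ge-n\tau$. The first two assertions follow by induction.

For the third, write
\begin{equation}
V=W+\gamma'(t).
\label{W}
\end{equation}
The function $W$ is determined by $\rho$ and $q$, so on the current step it depends only on $q$ and on the values of $\gamma$ on later steps. Let $b>0$ or $b_2>0$; the opposite sign is treated in the same way. By \eqref{cubic}, admissibility means
\[
\gamma'(t)>\max_{x\in I}\,(V_0-W),\qquad V_0=0\ \text{ or }\ V_0=b_1\rho .
\]
The right side is continuous in $t$. The inequality holds at the right end of the step, because the later step is admissible. Extend $\gamma'$ smoothly to the current step. The inequality persists near the right end, and elsewhere it is secured by adding a large smooth nonnegative function. \qed

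\section{Periodic and localized solutions}

\subsection{General spatially periodic solution}

Let $u$ have period $L$ in $x$, and let $\av{\cdot}$ denote the mean over a period. The number $\kappa=\av{\varphi_x}$ is an integer multiple of $2\pi/L$, so it does not depend on $t$. By \eqref{cont}, the mass $\mu(t)=\av\rho$ equals a constant $M$ for $t\ge0$. On $\Delta_0$ it is a smooth positive function with $\mu(0)=M$.

These two facts determine $q$ and $\gamma'$:
\begin{align}
q&=\frac1{\av{\rho^{-1}}}\Bigl[\kappa+\frac1{2k}\Bigl\langle\rho^{-1}\int_0^x\rho_t\,dz\Bigr\rangle\Bigr],\label{q}\\
\mu(t-\tau)&=\bigl\langle G(\rho,W+\gamma')\bigr\rangle,\label{gam}
\end{align}
where $W$ is defined in \eqref{W}. For each $t$, relation \eqref{gam} is a scalar equation for the number $\gamma'$. We now call a step admissible if this equation has a root with $(\rho,W+\gamma')\in\cO$ for all $x$ and $t$.

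The right side of \eqref{gam} is defined on an interval of values of $\gamma'$ and has a nonzero derivative there. Hence the root is unique and smooth in $t$. For potentials of full range it always exists, since the right side takes all positive values. For the cubic potentials, equation \eqref{gam} is linear or quadratic.

\statement{Theorem 3}{Choose $\kappa$, $\mu$, and $\gamma(0)$. Let $h$ be an arbitrary smooth $L$-periodic function on $\R\times\Delta_N$, normalized by $\av{e^h}=M$. Define $H$ as in Section \ref{ss:match}, using \eqref{q} and \eqref{gam}, and put
\begin{equation}
P=Me^H/\av{e^H}.
\label{Pper}
\end{equation}
If the steps \eqref{step}, \eqref{q}, \eqref{gam} are admissible, they give an $L$-periodic regular solution. All such solutions are obtained in this way.}

\textit{Proof.} If $\rho$ is periodic and $\av\rho=M$, then \eqref{step} and \eqref{q} make $\varphi_x$ periodic with mean $\kappa$. Hence $V$ and $\bar\rho$ are periodic. By \eqref{gam} the new intensity has mean $\mu(t-\tau)$, so the construction can be repeated down to $\Delta_0$.

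Formula \eqref{q} and implicit differentiation of \eqref{gam} give the following form of (L).

\smallskip
(L$'$) \textit{At a given instant, the derivatives of $\rho$ up to order $l+2$ and of $\mu(t-\tau)$ up to order $l$ determine those of $q$ and $\varphi_x$ up to order $l+1$, and those of $\gamma'$ and $\bar\rho$ up to order $l$.}
\smallskip

The function $\mu(t-\tau)$ is of class $C^{2j-2}$ at $t_j$ for every $j\ge1$. Thus, if $\rho$ is of class $C^{2j}$ at $t_j$, then $q$ and $\gamma$ are of class $C^{2j-1}$ there. The descending induction in Theorem~1 therefore remains valid.

The proof of Lemma 2 also remains valid, provided the normalization in \eqref{Pper} does not change the derivatives used in it. This is so because $\av{e^h}=M$ and $\av Q=\mu$. Indeed, $\av{e^H}-M$ is $O((T-t)^{2N+1})$ near $T$ and $O((t-t_{N-1})^{2N-1})$ near $t_{N-1}$.

Conversely, a periodic regular solution satisfies \eqref{match}, \eqref{q}, and \eqref{gam}. It is obtained with $h=\ln\rho|_{\Delta_N}$. \qed

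\textit{Remark 1.} Two periodic regular solutions with the same $\kappa$ and the same intensity on $\Delta_N$ have the same intensity on all of $[0,T]$. Thus the merging with a plane wave described in Theorem~2 cannot occur for periodic solutions.

\subsection{Solutions passing through prescribed profiles}

\statement{Theorem 4}{Let $v_0,\dots,v_N$ be smooth $L$-periodic functions without zeros, all with $\av{|v_j|^2}=M$ and $\av{(\arg v_j)_x}=\kappa$. Assume one of the following:

(a) the potential has full range;

(b) $(M,M)\in\Omega$, and all $v_j$ are sufficiently close to $\sqrt Me^{i\kappa x}$ in the $C^m$ norm, where $m$ depends only on $N$.

Then \eqref{nls} has a periodic regular solution in quadratures with $u(x,j\tau)=e^{i\alpha_j}v_j(x)$ for $j=0,\dots,N$, where $\alpha_j$ are real constants.}

\textit{Proof.} Consider the auxiliary system without delay
\begin{equation}
i\partial_sU_j+k\partial_x^2U_j+F(|U_j|,|U_{j-1}|)U_j=0,\quad j=1,\dots,N,\qquad U_0=v_0(x).
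\label{aux}
\end{equation}
Let $U^+$ and $U^-$ be its solutions with $U_j^+=v_j$ and $U_j^-=v_{j-1}$ at $s=0$. The nonlinearity is smooth near these data. Hence smooth periodic solutions without zeros exist for small $|s|$, by the standard contraction argument in Sobolev algebras (see \cite[Section 3.3]{Tao}). We need only their Taylor coefficients at $s=0$, which are found by differentiating \eqref{aux}.

Each $|U_j^\pm|^2$ has mean $M$. Therefore the periodic step with $\mu\equiv M$ takes $|U_j^\pm|^2$ to $|U_{j-1}^\pm|^2$ and recovers $(\arg U_j^\pm)_x$.

Let $H$ be the Hermite interpolation polynomial in $t$, of degree at most $4N+1$, whose derivatives up to order $2N$ are those of $\ln|U_N^+|^2$ at $t=T$ and those of $\ln|U_N^-|^2$ at $t=t_{N-1}$. Define $P$ by \eqref{Pper}. The normalization does not change these derivatives. Perform the steps with $\mu\equiv M$.

By (L$'$) and descending induction, the derivatives of $\rho$ up to order $2j$ at the right and left ends of $\Delta_j$ are those of $|U_j^+|^2$ and $|U_j^-|^2$, respectively. For $j\ge1$, the pair $(\rho,\varphi_x)$ thus agrees with that of $v_j$ at the right end and with that of $v_{j-1}$ at the left end. On $\Delta_0$ we have $\rho(x,0)=|v_0|^2$. Since $\gamma$ is continuous, the pieces join into a regular solution with the required profiles.

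It remains to check admissibility, which is automatic in case (a). If all $v_j$ equal $\sqrt Me^{i\kappa x}$, then $H=\ln M$ and every step gives $\rho=M$. The steps depend continuously on finitely many derivatives of the $v_j$, and admissibility is an open condition. This proves case (b). \qed

\textit{Remark 2.} Suppose that a functional of $u(\cdot,t)$ is invariant under constant phase shifts and is conserved by all periodic regular solutions. By Theorem~4, on the profiles considered there it depends only on $M$ and $\kappa$. No analog of the energy or momentum of the classical equation survives in this form.

\subsection{Localized pulses for logarithmic potentials}

Consider the potential of full range
\begin{equation}
\Phi=a\ln\rho+b\ln\bar\rho+f(\rho),\qquad b\ne0,\qquad \beta:=\frac{a+b}k>0,
\label{log}
\end{equation}
where $f$ is an arbitrary smooth function on $[0,\infty)$. For $f=0$ it admits the standing Gaussian wave $\rho=Ce^{-\beta x^2}$, known for the equation without delay \cite{BM}.

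Let $\cS^m$ be the class of piecewise smooth functions $g$ such that
\[
|\partial_x^l\partial_t^ng|\le C_{ln}(1+|x|)^{m-l}\quad\text{for all } l,n\ge0 .
\]
A \textit{pulse} is a regular solution on $I=\R$ with $\ln\rho+\beta x^2\in\cS^1$ and $\varphi_x\in\cS^0$. In this subsection $\av\cdot$ is the integral over $\R$. The flux of a pulse vanishes at infinity, so again $\mu=M$ for $t\ge0$. In place of \eqref{q} and \eqref{gam} we have
\begin{equation}
\begin{gathered}
q=-\frac1{2k}\int_{-\infty}^0\rho_t\,dz,\qquad
\gamma'=b\ln\frac{\mu(t-\tau)}{\av E},\\
E=\exp\frac{W-a\ln\rho-f(\rho)}b .
\end{gathered}
\label{loc}
\end{equation}

\statement{Theorem 5}{For every $h$ with $h+\beta x^2\in\cS^1$ and $\av{e^h}=M$, formulas \eqref{step}, \eqref{Pper}, and \eqref{loc} give a pulse for the potential \eqref{log}. All pulses are obtained in this way. No smallness of $h+\beta x^2$ is required.}

\textit{Proof.} We first show that a step preserves the class. Put $S=-\ln\rho$ and $v=\varphi_x$, and suppose that $S-\beta x^2\in\cS^1$ and $\av\rho=M$. Then $S_x,S_t\in\cS^1$, and \eqref{cont} reads
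\begin{equation}
v_x-S_xv=S_t/(2k).
\label{v}
\end{equation}
Since $\av{\rho_t}=0$, the flux $\rho v$ and all its derivatives tend to zero as $x\to\pm\infty$.

For large $x$ and $y\ge x$ we have $S(y)-S(x)\ge\beta x(y-x)$. Hence, if $w_x-S_xw=g=O(x^p)$ and $\rho w\to0$ as $x\to+\infty$, then
\[
w=-\int_x^\infty g(y)\,e^{S(x)-S(y)}\,dy=O(x^{p-1}).
\]
The same estimate holds at $-\infty$.

Apply it to $w=\partial_x^l\partial_t^nv$ by induction on $l+n$. Differentiating \eqref{v} and using the bounds for lower derivatives gives $g=O(|x|^{1-l})$. The Leibniz formula for $\partial_x^l\partial_t^n(\rho v)$ gives $\rho w\to0$. Thus $w=O(|x|^{-l})$, that is, $v\in\cS^0$. Consequently $\varphi-\gamma\in\cS^1$, and
\[
W=(\varphi-\gamma)_t+kv^2-\tfrac k4S_x^2+\tfrac k2S_{xx}\in-k\beta^2x^2+\cS^1 .
\]
Since $f(\rho)\in\cS^0$ and $(a\beta-k\beta^2)/b=-\beta$, we obtain $\ln E+\beta x^2\in\cS^1$. So $\bar\rho=\mu(t-\tau)E/\av E$ lies in the same class as $\rho$.

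In particular, $R\in\cS^1$, so the function \eqref{Pper} belongs to this class too. Formulas \eqref{loc} have property (L$'$). The matching of the steps and the converse assertion now follow as in Theorem~3. \qed

\section{Solutions of the Schr\"odinger equations with cubic nonlinearities and delay}

\subsection{A periodic solution that is elementary on the last step}

Let $\Phi=b_1\rho+b_2\bar\rho$, $L=2\pi$, $\kappa=0$, and $\mu\equiv M$. For an arbitrary smooth function $\eta(t)$, put $D=\cosh\eta-\sinh\eta\cos x$. On $\Delta_N$ take
\begin{equation}
u=\sqrt{\frac MD}\,\exp\Bigl\{i\Bigl[\frac{\eta'}{2k}\cos x+\sigma(t)\Bigr]\Bigr\}.
\label{ex}
\end{equation}
Equation \eqref{cont} holds because $(D^{-1})_t=\eta'(D^{-1}\sin x)_x$. Using the identities $D_x^2=2D\cosh\eta-D^2-1$ and $D_{xx}=\cosh\eta-D$, we find
\[
V=\sigma'+\frac{\eta''}{2k}\cos x+\frac{\eta'^2}{4k}\sin^2x+k\Bigl(\frac3{4D^2}-\frac{\cosh\eta}D+\frac14\Bigr).
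\]
Since $\av{D^{-1}}=1$ and $\av{D^{-2}}=\cosh\eta$, condition \eqref{gam} becomes
\[
\sigma'=(b_1+b_2)M-\frac{\eta'^2}{8k}+\frac k4(\cosh\eta-1).
\]
The intensity on the preceding step is then
\[
\bar\rho=M+\frac1{b_2}\Bigl[\frac{\eta''\cos x}{2k}-\frac{\eta'^2\cos2x}{8k}
+k\Bigl(\frac3{4D^2}-\frac{\cosh\eta}D+\frac{\cosh\eta}4\Bigr)-b_1M\Bigl(\frac1D-1\Bigr)\Bigr].
\]
Earlier steps are given by \eqref{step}, \eqref{q}, and \eqref{gam}.

Take $\eta=\varepsilon(t-t_{N-1})^{2N-1}(T-t)^{2N+1}\zeta(t)$ with an arbitrary smooth $\zeta$. As in Section \ref{ss:fam}, condition \eqref{match} holds, and all the steps are admissible for small $|\varepsilon|$.

\subsection{Intensity patterns of arbitrary shape}

For the cubic potentials, admissibility can also be secured by a large amplitude, with no smallness of the perturbation. Let $p(x,t)$ be any smooth positive $L$-periodic function on $\R\times\Delta_N$ with $\av p=1$ and with $p\equiv1$ near both ends of the step.

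\statement{Theorem 6}{Let $\Phi$ be one of the potentials \eqref{cubic}. For the third one, assume also that $1+(-b_1/b_2)^n(p-1)>0$ for $n=1,\dots,N$. Then, for all sufficiently large $M$, equation \eqref{nls} has a periodic regular solution in quadratures with $|u|^2=Mp$ on $\Delta_N$. For $\Phi=b\bar\rho$, with $b$ of either sign,
\begin{equation}
|u|^2=M\bigl[1+O(M^{-n})\bigr]\quad\text{on }\Delta_{N-n},\qquad n=1,\dots,N,
\label{ripple}
\end{equation}
uniformly and with all derivatives.}

\textit{Proof.} Take $\kappa=0$ and $\mu\equiv M$, and put $\rho=Mp$ on every step and $\varepsilon=1/M$. By \eqref{step} and \eqref{q}, the function $W=W[p]$ does not depend on $M$. Since $\Phi$ is homogeneous of degree one, a step takes the form
\[
\Phi(p,\bar p)=c(t)+\varepsilon W[p],\qquad \av{\bar p}=1,\qquad c=\gamma'/M .
\]
At $\varepsilon=0$ its solutions for the three potentials are, respectively,
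\[
\bar p=1,\qquad \bar p=\frac{p^{-1}}{\av{p^{-1}}},\qquad \bar p=1-\frac{b_1}{b_2}(p-1).
\]
By the hypotheses, $N$ iterations of each of these maps remain positive. Apply the implicit function theorem to $c$ on one step after another. All the steps are admissible for small $\varepsilon$, and their results are smooth in $(x,t,\varepsilon)$. Near the ends of each step $p\equiv1$, by locality, so \eqref{match} holds.

For $\Phi=b\bar\rho$ we have $\bar p=1+\varepsilon(W[p]-\av{W[p]})/b$, and $W[1]=0$. Hence $p=1+O(\varepsilon^n)$ with all derivatives implies $\bar p=1+O(\varepsilon^{n+1})$ with all derivatives. This proves \eqref{ripple}. \qed

Thus, for the delayed Kerr nonlinearity, a history with intensity $M+O(M^{1-N})$ develops in $N$ steps into a pattern of any prescribed shape and contrast.

\subsection{Some remarks on more general equations}

\textit{Remark 3.} Theorem 1 and Lemma 2 remain valid for a smooth variable delay $\tau(t)>0$ with $\tau'<1$, if the steps are defined by $t_N=T$ and $t_{j-1}=t_j-\tau(t_j)$. The proofs use only that $t\mapsto t-\tau(t)$ maps each step diffeomorphically onto the preceding one.
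\medskip

\textit{Remark 4.} They also remain valid if $ku_{xx}$ is replaced by the nonlinear dispersion term $[d(|u|)u]_{xx}$ of \cite{PK3}, with smooth $d\ne0$. With $r=|u|$ and $\psi=r\,d(r)$, the system \eqref{cont}--\eqref{hj} becomes
\[
(\psi^2\varphi_x)_x=-\psi r_t,\qquad F(r,\bar r)=\varphi_t+(\psi\varphi_x^2-\psi_{xx})/r .
\]
The first equation is again integrated twice, with $q=\psi^2\varphi_x|_{x=0}$. Lemma~1 and property (L) are unchanged.

\section*{Brief conclusion}

The nonlinear Schr\"odinger equation with delay has been solved in quadratures, on any finite number of steps, for an arbitrary smooth potential with a nonzero derivative in the delayed amplitude. The formulas contain an arbitrary function of two variables and give all regular solutions. Corresponding general solutions have been obtained for the periodic problem and for pulses with logarithmic potentials. Solutions defined for all times, solutions through prescribed profiles, and patterns of arbitrary shape have also been constructed. All of them solve the equation without added source terms and can serve as tests for numerical methods.

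Two questions are left open. Solutions with zeros are not parametrized. For cubic potentials and pulses of finite mass on the whole line, formulas \eqref{step} still recover every regular solution. However, the decay conditions then impose integral constraints on $P$, which have not been resolved here.

\end{document}
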